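\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp regularity for anisotropic equations]{The sharp range of Sobolev regularity for the stress field of anisotropic quasilinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the exponents $q$ for which the stress field $a(\nabla u)$ of the anisotropic $p$-Laplace equation $-\dv a(\nabla u)=f$ is controlled in $W^{1,q}_{loc}$ by the $L^q$ norm of $f$. They form an open interval $(1,q_*)$, and $q_*=\infty$ is equivalent to a Liouville property. In every dimension and for every uniformly convex $C^2$ norm, we prove that $q_*=\infty$ when $p$ is large. In the plane we compute $q_*$ for every such norm and every $p>1$, in terms of one eigenvalue of a Hill equation. The planar result is new also for the Euclidean $p$-Laplacian with $p<2$.
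\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the interior Sobolev regularity of the stress field $V=a(\nabla u)$ of solutions to
\begin{equation}\label{eq}
-\dv a(\nabla u)=f\quad\text{in }\Omega,\qquad a=\tfrac1p\nabla_\xi H^p .
\end{equation}
Here $\Omega\subset\R^n$ is open, $n\ge2$ and $1<p<\infty$. The norm $H$ is always \emph{admissible}: it is of class $C^2(\R^n\setminus\{0\})$ and its unit sphere has positive principal curvatures. A solution is a function $u\in W^{1,p}_{loc}(\Omega)$ satisfying \eqref{eq} in the sense of distributions.

For $1<q<\infty$, we say that $(CZ_q)$ holds if $f\in L^q_{loc}(\Omega)$ always implies $V\in W^{1,q}_{loc}(\Omega)$, with
\begin{equation}\label{CZ}
\Big(\fint_{B_R}|DV|^q\Big)^{1/q}\le \frac CR\fint_{B_{2R}}|V|+C\Big(\fint_{B_{2R}}|f|^q\Big)^{1/q}
\end{equation}
for all $B_{2R}\subset\subset\Omega$ and some $C=C(n,p,H,q)$. Antonini, Ciraolo and Farina \cite[Theorem 1.1]{ACF} proved an estimate of this kind for $q=2$. Our aim is to find all the exponents for which it holds.

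The answer involves the slowest possible growth of entire solutions. We let $\alpha_*=\alpha_*(H,p)$ be the infimum of the numbers $\alpha>0$ for which there is a non-affine solution of $\dv a(\nabla u)=0$ in $\R^n$ with
\[
|a(\nabla u(x))|\le C(1+|x|)^\alpha .
\]
The classical $C^{1,\beta}$ estimate gives $\alpha_*>0$.

\begin{theorem}\label{T1}
For every admissible $H$ and every $p>1$ there is $q_*=q_*(H,p)\in(2,\infty]$ such that $(CZ_q)$ holds if and only if $1<q<q_*$. We have $q_*=\infty$ if and only if $\alpha_*\ge1$. If $\alpha_*<1$, then
\begin{equation}\label{bounds}
2+\frac n{n-1}\,\frac{\alpha_*}{1-\alpha_*}\ \le\ q_*\ \le\ \frac n{1-\alpha_*}.
\end{equation}
\end{theorem}

For large $p$ we obtain the whole range of exponents, with no further assumption on the norm or on the dimension.

\begin{theorem}\label{T2}
For every admissible norm $H$ on $\R^n$, we have $\alpha_*(H,p)\to\infty$ as $p\to\infty$. In particular, there is $p_0=p_0(n,H)$ such that $(CZ_q)$ holds for all $p\ge p_0$ and all $1<q<\infty$.
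\end{theorem}

When $n=2$ the two bounds in \eqref{bounds} coincide, and $\alpha_*$ can be computed. Let $\sigma$ parametrize $\{H=1\}$ so that $\det(\sigma,\sigma')=1$, and let $T$ be its period. Then $\sigma''=-k\sigma$, with $k$ continuous and positive. The $T$-periodic problem
\begin{equation}\label{hill}
-\phi''=\mu\,k\,\phi
\end{equation}
has eigenvalues $0=\mu_0<\mu_1=\mu_2=1<\mu_3\le\mu_4<\dots$, which depend only on $H$.

\begin{theorem}\label{T3}
Let $n=2$. For every admissible $H$ and every $p>1$,
\begin{equation}\label{alpha}
\alpha_*=\frac{p+\sqrt{p^2+4(\mu_4-1)(p-1)}}{2(\mu_4-1)} .
\end{equation}
If $p\ge\mu_4/2$, then $q_*=\infty$. If $p<\mu_4/2$, then $q_*=2/(1-\alpha_*)$, and there is a solution with $f=0$ and $V\notin W^{1,q_*}_{loc}$.
\end{theorem}

The dependence on $H$ in these results cannot be removed. Indeed, $2$ is the largest exponent which works for all norms.

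\begin{theorem}\label{T4}
For all $n\ge2$, $p>1$ and $q>2$ there are a smooth admissible norm and a solution of $\dv a(\nabla u)=0$ in $\R^n$ such that $a(\nabla u)\notin W^{1,q}_{loc}(\R^n)$.
\end{theorem}

\begin{remark}
For $n\ge3$ we do not obtain a formula for $q_*$ when it is finite. The number $p_0$ comes from a compactness argument and is not explicit.
\end{remark}

We now compare these statements with the literature. The case $q=2$ is due to Cianchi and Maz'ya \cite{CM} for rotationally invariant operators, and to \cite{ACF} and Guarnotta and Mosconi \cite{GM} for anisotropic ones.

The closest results are those of De Filippis, Kuusi and Mingione, who allow more general vector fields than we do. In \cite{DKM1} they prove $(CZ_q)$ for $1<q<2+\sigma_0$, where $\sigma_0>0$ comes from Gehring's lemma. The part $q\le2$ of Theorem \ref{T1} is taken from that paper. In \cite{DKM2} they reach all finite $q$ for $p>2$, \emph{assuming} a $C^{1,1/(p-1)}$ estimate for the homogeneous equation. That estimate is now known for the Euclidean norm (see Lee and Oh \cite{LO} and the references in \cite{DKM2}). By Theorem \ref{T4}, for every $p>2$ it fails for some norms. Theorem \ref{T1} replaces it by a necessary and sufficient condition, includes $p\le2$, and covers the case of a finite threshold. Section \ref{S4} follows the approximation scheme of \cite{DKM2}. Proposition \ref{P-hom} combines a covering argument of the kind used there with a weighted estimate, due to Sarsa \cite{Sar} in the Euclidean case. The weight is what allows us to treat $\alpha_*<1$. Counterexamples for $p=2$ and general vector fields are discussed in \cite[Remark 1.7]{DKM1}.

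For the Euclidean norm, the Liouville statement in Theorem \ref{T2} is due to Ma, Wang and Zhu \cite{MWZ}. From them we borrow the radial comparison, the anisotropic rescaling, the barrier in Lemma \ref{L-osc} and the idea of doubling variables. Our normalization is different. Moreover, since $D^2H$ is merely continuous, we double variables only in a limit equation, and we return to finite $p$ by Savin's small perturbation method \cite{Sav}.

The hodograph method behind Theorem \ref{T3} is the one used by Iwaniec and Manfredi \cite{IM} for planar $p$-harmonic functions. A sharp Euclidean Liouville theorem in the plane can be found in \cite{MSTU}. Problem \eqref{hill} also appears in the geometry of normed planes \cite{CTB}.

We mention two consequences for norms equal or close to the Euclidean one.

\begin{corollary}\label{C}
\begin{itemize}
\item[(i)] For the Euclidean $p$-Laplacian in the plane with $1<p<2$, $(CZ_q)$ holds if and only if
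\[
1<q<\frac{12}{6-p-\sqrt{p^2+12p-12}} .
\]
In particular it holds for $1<q\le3$.
\item[(ii)] Let $n\ge2$ and $p>2$. Then $q_*(H,p)=\infty$ for all norms $H$ close enough to the Euclidean one in $C^2(\mathbb S^{n-1})$.
\end{itemize}
\end{corollary}

In (i), the failure above the threshold was already observed in \cite[Remark 1.7]{DKM1}.

Section \ref{S2} collects known facts. Section \ref{S3} deals with $f=0$, and Section \ref{S4} transfers the resulting bounds to general $f$. Entire solutions are studied in Sections \ref{S5} and \ref{S6}, and the main results are deduced in Section \ref{S7}.

\section{Notation and known estimates}\label{S2}

We write $(DV)_{jk}=\partial_kV^j$ and denote by $H_0$ the dual norm of $H$, which is admissible too. Away from the origin, the Hessians of $H^2$ and $H_0^2$ are bounded and uniformly positive definite, and so is $|\xi|^{2-p}Da(\xi)$. The map $a$ is a homeomorphism of $\R^n$ and a $C^1$ diffeomorphism of $\R^n\setminus\{0\}$, with $a^{-1}=\frac1{p'}\nabla H_0^{p'}$.

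Let $\cS(\Omega)$ be the set of stress fields of solutions in $\Omega$ with $f=0$. This class is preserved by the scalings $V\mapsto\lambda V(x_0+r\,\cdot)$. By the classical gradient estimates \cite{DiB,Tol},
\begin{equation}\label{reg}
\|V\|_{C^{0,\beta}(B_{1/2})}\le C\|V\|_{L^1(B_1)}\qquad\text{for }V\in\cS(B_1),
\end{equation}
where $\beta>0$ and $C$ depend only on $n$, $p$ and the ellipticity constants of $a$. Hence bounded subsets of $\cS(\Omega)$ are precompact in $\cS(\Omega)$ for locally uniform convergence, and bounded elements of $\cS(\R^n)$ are constant.

Every solution is locally a limit of solutions with smooth data. Given a ball $B\subset\subset\Omega$, let $f_j$ be mollifications of $f$, and let $u_j\in u+W_0^{1,p}(B)$ solve \eqref{eq} with datum $f_j$. Since $f=-\dv V$ with $V\in L^{p'}_{loc}$, we have $f_j\to f$ in $W^{-1,p'}(B)$. By monotonicity,
\begin{equation}\label{approx}
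u_j\to u\ \text{ in }W^{1,p}(B),\qquad a(\nabla u_j)\to V\ \text{ in }L^{p'}(B).
\end{equation}
In particular, $u$ is a solution obtained as a limit of approximations in the sense of \cite{DKM1}. Thus \cite[Theorem 1]{DKM1} gives
\begin{equation}\label{low}
(CZ_q)\ \text{ holds for }1<q\le2 .
\end{equation}

Set $\Gamma(\zeta)=Da^{-1}(\zeta/|\zeta|)$ for $\zeta\neq0$, and $\Gamma(0)=I$. These symmetric matrices are bounded, uniformly positive definite, and continuous for $\zeta\ne0$. By homogeneity, $\Gamma(\zeta)\zeta$ is a positive multiple of $\nabla H_0(\zeta)$.

If $f$ is bounded, then $u\in C^1$ and $V\in H^1_{loc}$ by \cite{ACF}. On the open set $\{V\ne0\}$ we have $D^2u=Da^{-1}(V)DV$, while $DV=0$ a.e.\ on $\{V=0\}$. Therefore
\begin{equation}\label{sym}
\Gamma(V)DV\ \text{ is symmetric a.e.}
\end{equation}
For any field satisfying \eqref{sym}, the matrix $\Gamma^{1/2}DV\,\Gamma^{-1/2}$, with $\Gamma=\Gamma(V)$, is symmetric. Thus
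\begin{equation}\label{coer}
\tr\big((DV)^2\big)=|\Gamma^{1/2}DV\,\Gamma^{-1/2}|^2\ge c|DV|^2 .
\end{equation}
Finally, for vector fields $W\in H^1_{loc}$ and $\varphi\in H^1$, the latter with compact support, integration by parts gives
\begin{equation}\label{null}
\int\tr(DW\,D\varphi)=\int\dv W\,\dv\varphi .
\end{equation}

\section{Bounds for the homogeneous equation}\label{S3}

We say that $(H_q)$ holds if
\[
\|DV\|_{L^q(B_{1/2})}\le C\|V\|_{L^\infty(B_1)}\qquad\text{for all }V\in\cS(B_1).
\]
In this section we prove $(H_q)$ in the range given by \eqref{bounds}, and we show that it is an open condition in $q$.

\begin{lemma}\label{L-weight}
Let $W\in H^1_{loc}(\Omega;\R^n)$ be divergence free and satisfy \eqref{sym}, and set $\rho=H_0(W)$. Let $0\le\gamma<\frac n{n-1}$. Let $g:[0,\infty)\to(0,\infty)$ be Lipschitz, piecewise $C^1$ and eventually constant, with $tg'(t)\ge-\gamma g(t)$. Then
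\[
\int\eta^2g(\rho)|DW|^2\le C(n,p,H,\gamma)\int g(\rho)\rho^2|\nabla\eta|^2\qquad\text{for all }\eta\in C_c^\infty(\Omega).
\]
\end{lemma}

\begin{proof}
Write $X=DW$. Taking $\varphi=\eta^2g(\rho)W$ in \eqref{null}, we get
\begin{equation}\label{w1}
\int\eta^2\big[g\tr(X^2)+g'\langle XW,\nabla\rho\rangle\big]=-2\int\eta g\langle XW,\nabla\eta\rangle .
\end{equation}
Where $W\neq0$ we have $\nabla\rho=X^T\nabla H_0(W)$ and $\nabla H_0(W)=\rho\,\Gamma W/\langle\Gamma W,W\rangle$. Hence
\[
\langle XW,\nabla\rho\rangle=\rho\,\frac{\langle\Gamma X^2W,W\rangle}{\langle\Gamma W,W\rangle}.
\]
The matrix $X$ is trace free and self-adjoint for the scalar product defined by $\Gamma$. So its eigenvalues are real, and the square of each is at most $\frac{n-1}n\tr(X^2)$. The quotient above therefore lies in $[0,\frac{n-1}n\tr(X^2)]$, and the bracket in \eqref{w1} is at least $(1-\gamma\frac{n-1}n)\,g\tr(X^2)$. We conclude by \eqref{coer} and Young's inequality.
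\end{proof}

\begin{lemma}\label{L-nd}
Let $V\in\cS(B_r)$ satisfy $0<M/K\le|V|\le M$. For every $2<s<\infty$,
\[
\Big(\fint_{B_{r/4}}|DV|^s\Big)^{1/s}\le C\Big(\fint_{B_{r/2}}|DV|^2\Big)^{1/2}\le C'\frac Mr ,
\]
with constants depending only on $n,p,H,K,s$.
\end{lemma}

\begin{proof}
We may take $M=r=1$. Then $|DV|$ and $|D^2u|$ are comparable, and each $\partial_ku$ solves $\dv(Da(\nabla u)\nabla w)=0$. The coefficients are uniformly elliptic, and \eqref{reg} controls their modulus of continuity in $B_{1/2}$. The first inequality is thus the linear $W^{1,s}$ estimate. The second one is Lemma \ref{L-weight} with $g=1$.
\end{proof}

\begin{lemma}\label{L-decay}
Let $0<\alpha<\alpha_*$. There is $C$ such that, if $V\in\cS(B_1)$ and $|V|\le1$, then
\[
\sup_{B_r}|V|\le C\big(|V(0)|+r^\alpha\big)\qquad\text{for }0<r\le1 .
\]
\end{lemma}

\begin{proof}
Otherwise there are $V_j$ and $r_j$ such that $m_j(r)=\sup_{B_r}|V_j|$ satisfies $m_j(r_j)>j(|V_j(0)|+r_j^\alpha)$. Choose $s_j\in[r_j,1]$ at which $s^{-\alpha}m_j(s)$ is at least half of its supremum over $[r_j,1]$. Then $s_j\to0$. The fields $W_j=V_j(s_j\,\cdot)/m_j(s_j)$ satisfy
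\[
|W_j(0)|\le\frac1j,\qquad\sup_{B_1}|W_j|=1,\qquad\sup_{B_R}|W_j|\le2R^\alpha\quad\text{for }1\le R\le\frac1{s_j}.
\]
A subsequence converges to a nonconstant element of $\cS(\R^n)$ with growth exponent $\alpha$. This contradicts $\alpha<\alpha_*$.
\end{proof}

\begin{proposition}\label{P-hom}
Let $0<\alpha<\min\{1,\alpha_*\}$ and $0<\gamma<\frac n{n-1}$. Then $(H_q)$ holds for $q=2+\gamma\alpha/(1-\alpha)$.
\end{proposition}

\begin{proof}
Let $V\in\cS(B_1)$ with $|V|\le1$. Apply Lemma \ref{L-weight} with $g(t)=\max\{t,\delta\}^{-\gamma}$ on the range of $\rho$, and let $\delta\to0$. Since $\gamma<2$,
\begin{equation}\label{w2}
\int_{B_{3/4}\cap\{V\ne0\}}|V|^{-\gamma}|DV|^2\le C .
\end{equation}
By Lemma \ref{L-decay} there is $C_0\ge1$ such that
\begin{equation}\label{d2}
\sup_{B_r(y)}|V|\le C_0(|V(y)|+r^\alpha)\qquad\text{for }y\in B_{3/4},\ r\le\tfrac14 .
\end{equation}
For $x\in U=B_{1/2}\cap\{V\ne0\}$, let $r(x)$ be the largest $r\in(0,\frac18]$ such that
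\[
\max_{\overline B_r(x)}|V|\le2C_0\min_{\overline B_r(x)}|V| ,
\]
and let $M(x)$ be the corresponding maximum. If $r(x)<\frac18$, equality holds. Then \eqref{d2}, used at a minimum point with radius $2r(x)$, gives
\begin{equation}\label{d3}
M(x)\le Cr(x)^\alpha .
\end{equation}
If $r(x)=\frac18$, this bound is trivial.

By Vitali's lemma there are points $x_i\in U$, with $r_i=r(x_i)$ and $M_i=M(x_i)$, such that the balls $B_{r_i/20}(x_i)$ are disjoint and the balls $B_{r_i/4}(x_i)$ cover $U$. The function $r$ is $1$-Lipschitz, so the balls $B_{r_i/2}(x_i)$ have bounded overlap. Lemma \ref{L-nd} gives
\[
\int_{B_{r_i/4}(x_i)}|DV|^q\le C\Big(\frac{M_i}{r_i}\Big)^{q-2}\int_{B_{r_i/2}(x_i)}|DV|^2
\le C\frac{M_i^{q-2+\gamma}}{r_i^{q-2}}\int_{B_{r_i/2}(x_i)}\frac{|DV|^2}{|V|^{\gamma}}.
\]
Since $\alpha(q-2+\gamma)=q-2$, the factor in front of the last integral is bounded, by \eqref{d3}. We sum over $i$, use \eqref{w2}, and recall that $DV=0$ a.e.\ on $\{V=0\}$.
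\end{proof}

\begin{lemma}\label{L-RH}
Suppose that $(H_s)$ holds for some $s>2$. Then, for every ball $B$ and every $V\in\cS(2B)$,
\begin{equation}\label{RH}
\Big(\fint_B|DV|^s\Big)^{1/s}\le C\Big(\fint_{2B}|DV|^2\Big)^{1/2}.
\end{equation}
Moreover, $(H_{\tilde s})$ holds for some $\tilde s>s$.
\end{lemma}

\begin{proof}
By scaling and covering, it suffices to bound $\|DV\|_{L^s(B_{1/8})}$ by a multiple of $E=\|DV\|_{L^2(B_1)}$. Let $m$ be the mean of $V$ on $B_1$. By \eqref{reg} and Poincar\'e's inequality,
\[
\|V\|_{C^{0,\beta}(B_{1/2})}\le C(|m|+E),\qquad\|V-m\|_{L^2(B_1)}\le CE .
\]
Hence there is $K$ such that $|m|>KE$ implies $|V-m|\le|m|/2$ in $B_{1/2}$. In that case we use Lemma \ref{L-nd}. If $|m|\le KE$, then $|V|\le CE$ in $B_{1/2}$ and we use $(H_s)$. This proves \eqref{RH}. Gehring's lemma raises the exponent on its left-hand side, and Lemma \ref{L-weight} with $g=1$ then gives $(H_{\tilde s})$.
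\end{proof}

\section{The compactness argument}\label{S4}

We now pass from $f=0$ to general source terms.

\begin{lemma}\label{L-app}
Suppose that $(H_s)$ holds for some $s>2$. There is $N$ such that for every $\e>0$ there is $\delta>0$ with the following property. If $u$ solves \eqref{eq} in $B_4$ with $f$ bounded, $\fint_{B_4}|DV|^2\le1$ and $\fint_{B_4}f^2\le\delta^2$, then there is a matrix field $G$ with
\[
\Big(\fint_{B_2}|G|^s\Big)^{1/s}\le N,\qquad\Big(\fint_{B_2}|DV-G|^2\Big)^{1/2}\le\e .
\]
\end{lemma}

\begin{proof}
Consider a sequence of such solutions with $f_j\to0$ in $L^2(B_4)$. It suffices to show that a subsequence of $DV_j$ converges in $L^2(B_2)$ to a field whose $L^s(B_2)$ norm is bounded by a constant depending only on $n,p,H,s$.

Let $m_j$ be the mean of $V_j$ on $B_4$ and $\Gamma_j=\Gamma(V_j)$. Along a subsequence, one of the following occurs.
\begin{itemize}
\item[(a)] $m_j$ is bounded. We set $W_j=V_j$.
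\item[(b)] $|m_j|\to\infty$ and $m_j/|m_j|\to\zeta$. We set $W_j=V_j-m_j$.
\end{itemize}
In both cases we may assume that $W_j\to W$ weakly in $H^1(B_4)$, strongly in $L^2$ and a.e. Clearly $\dv W=0$. Put $\Gamma_\infty=\Gamma(W)$ in case (a) and $\Gamma_\infty=\Gamma(\zeta)$ in case (b). Since $DW=0$ a.e.\ on $\{W=0\}$, in both cases $\Gamma_j\to\Gamma_\infty$ a.e.\ on $\{DW\neq0\}$. Passing to the weak limit in \eqref{sym} on this set, we see that $\Gamma_\infty DW$ is symmetric a.e.

\emph{Strong convergence.} Fix $\eta\in C_c^\infty(B_4)$. By \eqref{null},
\[
\int\eta^2\tr\big((DW_j)^2\big)=-\int f_j\dv(\eta^2W_j)-\int\langle DW_j\,W_j,\nabla\eta^2\rangle\longrightarrow\int\eta^2\tr\big((DW)^2\big).
\]
Let $X_j=\Gamma_j^{1/2}DW_j\,\Gamma_j^{-1/2}$ and $Y_j=\Gamma_j^{1/2}DW\,\Gamma_j^{-1/2}$. Since $X_j$ is symmetric,
\[
c|DW_j-DW|^2\le|X_j-Y_j|^2=\tr\big((DW_j)^2\big)-2\tr(DW_j\,DW)+|Y_j|^2 .
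\]
By dominated convergence and the symmetry of $\Gamma_\infty DW$, we have $|Y_j|^2\to\tr((DW)^2)$ in $L^1$. Hence $\int\eta^2|DW_j-DW|^2\to0$.

\emph{Bound for the limit.} In case (b), $\Gamma_\infty$ is constant and $\Gamma_\infty W=\nabla h$ with $\dv(\Gamma_\infty^{-1}\nabla h)=0$. Thus $|DW|\le C$ in $B_2$.

In case (a) the bound follows from \eqref{RH}, once we know that $W\in\cS(B_4)$, that is, that $a^{-1}(W)$ is a gradient in $L^p_{loc}$. For $p>2$ this holds because $\nabla u_j=a^{-1}(V_j)\to a^{-1}(W)$ in $L^p$. For $p\le2$, apply Lemma \ref{L-weight} with $g(t)=\min\{1+t,L\}^b$, $b\ge0$. Use Sobolev's inequality for $\eta g(\rho)^{1/2}W$ and let $L\to\infty$. This shows that $W\in L_{loc}^{b+2}$ implies $W\in L_{loc}^{(b+2)n/(n-1)}$, so all powers of $|W|$ are locally integrable. Now $|Da^{-1}(\zeta)|\le C|\zeta|^{p'-2}$ with $p'\ge2$, whence $a^{-1}(W)\in W^{1,1}_{loc}\cap L^p_{loc}$. Its Jacobian is symmetric, so it is a gradient.
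\end{proof}

We use the following real variable result of Shen \cite[Theorem 4.2.3]{Shen}. Given $2<q<s$ and $N\ge1$, there is $\e=\e(n,q,s,N)>0$ with this property. Let $F\in L^2(4B_0)$ and $h\in L^q(4B_0)$. Suppose that for each ball with $4B\subset4B_0$ one can write $F=F_B+G_B$ on $2B$, where
\begin{align*}
\Big(\fint_{2B}|G_B|^s\Big)^{1/s}&\le N\Big(\fint_{4B}|F|^2\Big)^{1/2},\\
\Big(\fint_{2B}|F_B|^2\Big)^{1/2}&\le\e\Big(\fint_{4B}|F|^2\Big)^{1/2}+N\Big(\fint_{4B}h^2\Big)^{1/2}.
\end{align*}
Then $(\fint_{B_0}|F|^q)^{1/q}\le C(\fint_{4B_0}|F|^2)^{1/2}+C(\fint_{4B_0}|h|^q)^{1/q}$, with $C=C(n,q,s,N)$.

\begin{proposition}\label{P-tr}
If $(H_s)$ holds and $2<q<s$, then $(CZ_q)$ holds.
\end{proposition}

\begin{proof}
By \eqref{approx} we may assume that $f$ is bounded. Take $N\ge2^{n/2}$ from Lemma \ref{L-app}, then $\e$ from Shen's theorem, and then $\delta$ from Lemma \ref{L-app}. Let $F=DV$ and $h=f/\delta$. If $\fint_{4B}h^2<\fint_{4B}|F|^2$, Lemma \ref{L-app} gives the required decomposition after scaling. Otherwise we take $G_B=0$. Shen's theorem, $(CZ_2)$ and a covering argument yield \eqref{CZ}.
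\end{proof}

\section{Entire solutions in the plane}\label{S5}

Let $n=2$. We recall the oscillation theorem \cite[Chapter 8, Theorem 3.1]{CL}: the eigenfunctions of \eqref{hill} with indices $2j-1$ and $2j$ have exactly $2j$ zeros in a period. The same is true for the $NT$-periodic problem, for each integer $N\ge1$.

We use the coordinates $\xi=e^\tau\sigma(t)$. In the basis $(\sigma,\sigma')$, the quadratic form $Da(\sigma)$ is $\diag(p-1,k)$. This follows from homogeneity and from differentiating $H^p(\sigma)=1$ twice. If $\psi(\tau,t)=w(e^\tau\sigma(t))$, then
\begin{equation}\label{frame}
(\psi_\tau,\psi_t)=e^\tau(\nabla w\cdot\sigma,\nabla w\cdot\sigma'),
\end{equation}
and
\[
e^{2\tau}D^2w[\sigma,\sigma]=\psi_{\tau\tau}-\psi_\tau,\qquad e^{2\tau}D^2w[\sigma',\sigma']=\psi_{tt}+k\psi_\tau .
\]
An invertible $2\times2$ matrix is trace free if and only if its inverse is. So, under the Legendre transform $w(\xi)=x\cdot\xi-u(x)$, $\xi=\nabla u(x)$, the equation $\tr(Da(\nabla u)D^2u)=0$ becomes $\tr((Da)^{-1}D^2w)=0$, that is,
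\begin{equation}\label{hodo}
k\big(\psi_{\tau\tau}+(p-2)\psi_\tau\big)+(p-1)\psi_{tt}=0 .
\end{equation}
If $\phi$ solves \eqref{hill}, then $e^{\kappa\tau}\phi(t)$ solves \eqref{hodo} provided
\begin{equation}\label{kappa}
\kappa(\kappa+p-2)=(p-1)\mu .
\end{equation}

We also need a count of winding numbers. Let $\phi$ be an $NT$-periodic eigenfunction with $\mu>0$ and $2j$ zeros, and let $\kappa>0$. The curve $(\kappa\phi,\phi')$ never vanishes and makes $j$ clockwise turns, while the frame $(\sigma,\sigma')$ makes $N$ counterclockwise turns. Hence, for a closed curve $x(t)$,
\begin{equation}\label{wind}
(x\cdot\sigma,x\cdot\sigma')=(\kappa\phi,\phi')\quad\Longrightarrow\quad x\text{ has winding number }N-j .
\end{equation}

\begin{proposition}\label{P-plane}
Let $\kappa>1$ be the positive root of \eqref{kappa} for $\mu=\mu_4$. Then $\alpha_*=(p-1)/(\kappa-1)$, and $\cS(\R^2)$ contains a nonzero field which is homogeneous of degree $\alpha_*$.
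\end{proposition}

\begin{proof}
\emph{A homogeneous solution.} Let $\phi_4$ be an eigenfunction for $\mu_4$, and define $w(e^\tau\sigma(t))=e^{\kappa\tau}\phi_4(t)$. On $\{H=1\}$ we have
\[
D^2w[\sigma,\sigma]=\kappa(\kappa-1)\phi_4,\qquad D^2w[\sigma,\sigma']=(\kappa-1)\phi_4' .
\]
So $D^2w\ne0$, and $\tr((Da)^{-1}D^2w)=0$ forces $\det D^2w<0$. The map $\nabla w$ does not vanish and is homogeneous of degree $\kappa-1>0$. It is therefore a covering of $\R^2\setminus\{0\}$. By \eqref{wind} its degree is $1-2=-1$, so it is a diffeomorphism. The Legendre transform $u$ of $w$ solves the equation classically away from the origin. Its stress field is homogeneous of degree $(p-1)/(\kappa-1)$. Being continuous, it is divergence free across the origin as well.

\emph{No solution grows more slowly.} Let $V=a(\nabla u)\in\cS(\R^2)$ be nonconstant and of polynomial growth. By \eqref{coer},
\[
-2\det DV=\tr\big((DV)^2\big)\ge c|DV|^2 ,
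\]
so the complex conjugate $\overline V$ is quasiregular. By Sto\"ilow's theorem, $\overline V=P\circ\chi$ with $P$ entire and $\chi$ a quasiconformal homeomorphism of the plane. Such homeomorphisms and their inverses belong to $H^1_{loc}$, grow polynomially, preserve null sets and have an invertible differential a.e.; see \cite[Chapters 3 and 5]{AIM}. In particular $P$ is a polynomial, of some degree $N\ge1$.

For large $\tau_0$, the map $\nabla u$ is thus an orientation reversing, connected, $N$-sheeted covering over $\{H>e^{\tau_0}\}$. Inverting it, we get a continuous $H^1_{loc}$ map $x(\tau,t)$, which is $NT$-periodic in $t$ and satisfies $\nabla u(x(\tau,t))=e^\tau\sigma(t)$. As $\tau\to\infty$ we have $|x|\to\infty$ and $|x|\le Ce^{C\tau}$, and $x(\tau,\cdot)$ has winding number $-1$. The function $\psi=e^\tau x\cdot\sigma-u(x)$ satisfies \eqref{frame} with $\nabla w=x$. It belongs to $H^2_{loc}$, solves \eqref{hodo} a.e., and grows at most exponentially.

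Expand $\psi=\sum_ic_i(\tau)\varphi_i(t)$ in $NT$-periodic eigenfunctions, orthonormal in $L^2(k\,dt)$. By \eqref{hodo}, for $i\ge1$ we have
\[
c_i=A_ie^{\kappa_i^+\tau}+B_ie^{\kappa_i^-\tau},
\]
where $\kappa_i^-<0<\kappa_i^+$ are the roots of \eqref{kappa}. For $i=0$ the roots are $0$ and $2-p$, so $c_0'=o(e^\tau)$. By the growth bound, only finitely many $A_i$ are nonzero. The function $\sum_{i\ge1}B_ie^{\kappa_i^-\tau}\varphi_i$ solves \eqref{hodo}, and its $L^2(k\,dt)$ norm is nonincreasing. By the interior $W^{2,s}$ estimates for equations with continuous coefficients, its gradient stays bounded as $\tau\to\infty$.

Since $|x|\to\infty$, \eqref{frame} shows that $A_i\ne0$ for some $i$ with $\kappa_i^+>1$. Let $\tilde\kappa$ be the largest such exponent and $\tilde\mu$ the corresponding eigenvalue. Then, for some eigenfunction $\phi$ with eigenvalue $\tilde\mu$,
\[
e^{-\tilde\kappa\tau}(\psi_\tau,\psi_t)\to(\tilde\kappa\phi,\phi')\quad\text{uniformly in }t .
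\]
The limit never vanishes. Hence $|x|$ is comparable to $e^{(\tilde\kappa-1)\tau}$, and $|V(x)|$ is comparable to $|x|^{(p-1)/(\tilde\kappa-1)}$ at infinity. Moreover, by \eqref{wind}, $\phi$ has $2N+2$ zeros in $[0,NT)$.

If $N=1$, then $\tilde\mu\in\{\mu_3,\mu_4\}$. If $N\ge2$, then $\phi_4$ is an $NT$-periodic eigenfunction with $4N>2N+2$ zeros, so $\tilde\mu<\mu_4$. In both cases $\tilde\kappa\le\kappa$, which completes the proof.
\end{proof}

\section{Entire solutions for large $p$}\label{S6}

In this section $f=0$, $p$ is large, and constants do not depend on $p$. We write
\[
\e=(p-1)^{-1/2},\qquad\theta=1-(n-1)\e^2,\qquad\|x\|=H_0(x).
\]
The plan is the following. We first show that a solution which is $O(\e^2)$-close to a linear function of slope one, on a tube of length $1$ and width $\e$, cannot have a small gradient at the centre. We then show that a slowly growing entire solution would produce exactly this situation.

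The function $\|x\|^\theta$ is a solution for $x\neq0$, since its stress field is a multiple of $x/\|x\|^n$. By comparison, an entire solution $u$ satisfies
\begin{equation}\label{cone}
u(x)-u(z)\le\Big(\frac{\|x-z\|}R\Big)^\theta\max_{\|x'-z\|=R}\big(u(x')-u(z)\big)\qquad\text{for }\|x-z\|\le R,
\end{equation}
and so does $-u$.

Given $e$ with $\|e\|=1$, a linear change of variables makes $e=e_1$, $\nabla H_0(e)=e_1$ and $D^2(H^2/2)(e_1)=I$. Then $H(e_1)=1$, $\nabla H(e_1)=e_1$ and $D^2H(e_1)=J:=\diag(0,1,\dots,1)$. We call such coordinates $x=(t,y)\in\R\times\R^{n-1}$ \emph{adapted} to $e$. These changes of variables and their inverses are bounded independently of $e$, so all constants and limits below are uniform in $e$. The bounds on $D^2H_0^2$ give
\begin{equation}\label{norm}
t^2+c|y|^2\le\|(t,y)\|^2\le t^2+C|y|^2 .
\end{equation}

For $\eta>0$, define $\phi$ by
\begin{equation}\label{resc}
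u(t,\eta y)=t+\eta^2\phi(t,y).
\end{equation}
By the comparison principle, $u$ is a viscosity solution of $\tr(Da(\nabla u)D^2u)=0$ with respect to test functions with nonzero gradient. For $P=(P_1,P')$, put $\xi=(1+\eta^2P_1,\eta P')$, and let $E=\diag(1,\eta^{-1},\dots,\eta^{-1})$. As long as $\xi\ne0$, the equation for $\phi$ is $\tr(\cA(\nabla\phi)D^2\phi)=0$, where
\begin{equation}\label{A}
\cA(P)=b\otimes b+\frac{\e^2}{\eta^2}M,\qquad b=E\nabla H(\xi),\qquad M=\eta^2H(\xi)\,E\,D^2H(\xi)\,E .
\end{equation}
Since $H$ is $C^2$ near $e_1$,
\begin{equation}\label{Alim}
b\to(1,P'),\qquad M\to J\qquad\text{as }\eta\to0,\text{ locally uniformly in }P .
\end{equation}

\begin{lemma}\label{L-osc}
There are $\eta_0>0$, $\tau\in(0,\frac18]$ and $\vartheta\in(\frac12,1)$, depending only on $n$ and $H$, with the following property. Let $\eta\le\eta_0$ and $\e\le\eta_0\eta$. If $u$ is a solution near $\mathcal T=\{|t|\le R,\ |y|\le\eta R\}$ and $\osc_{\mathcal T}(u-t)\le\eta^2R$, then $\osc_{\tau\mathcal T}(u-t)\le\vartheta\eta^2R$.
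\end{lemma}

\begin{proof}
We may assume $R=1$ and $0\le\phi\le1$. Replacing $u$ by $\eta^2-u(-\,\cdot)$ if necessary, we also assume $\phi(0)\ge\frac12$.

Put $d=\|x\|$, so that $d\le2$ in $\mathcal T$ for small $\eta_0$. On the ends of $\mathcal T$ we have $d\ge|t|=1$. On its side, \eqref{norm} gives $d-|t|\ge c\eta^2/(2d)$. Fix $L\geq1$ with $2cL\ge1$, so that $c/(2d)+Ld\ge1$. Then, on $\partial\mathcal T$,
\[
u(0)-u(x)\le|t|+\eta^2\le(1+L\eta^2)d\le(1+L\eta^2)2^{1-\theta}d^\theta .
\]
By comparison in $\mathcal T\setminus\{0\}$, the inequality between the first and the last term holds in $\mathcal T$. Also, $2^{1-\theta}d^\theta\le d+2(1-\theta)\le d+C\e^2$. At $x=(-h,\eta y)$ with $|y|\le h\le1$ we have $d\le h+C\eta^2h$, and we obtain
\[
\phi(-h,y)\ge\tfrac12-Ch-C\eta_0^2\ge\tfrac14 ,
\]
after fixing $h$ small and taking $\eta_0$ small.

In the cylinder $\{|t|\le h,\ |y|\le h\}$, consider $\psi=\frac1{32}\big((h-t)^2-4|y|^2\big)$. It is at most $\frac14$ for $t=-h$ and nonpositive on the rest of the boundary. Since $|\nabla_y\psi|\le\frac14$, the vector $b_0=(1,\nabla_y\psi)$ satisfies $\langle D^2\psi\,b_0,b_0\rangle\ge\frac3{64}$. By \eqref{A} and \eqref{Alim}, $\psi$ is a strict subsolution if $\eta_0$ is small. Hence $\phi\ge\psi$ in the cylinder, and so $\phi\ge h^2/64$ for $|t|,|y|\le h/8$. We take $\tau=h/8$ and $\vartheta=1-h^2/64$.
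\end{proof}

For $\eta=\e\to0$, the limit of $\cA$ is the positive definite matrix
\[
\cA_0(P)=(1,P')\otimes(1,P')+J .
\]

\begin{lemma}\label{L-lim}
A H\"older continuous viscosity solution of $\tr(\cA_0(\nabla\phi)D^2\phi)=0$ in $B_{1/2}$ is smooth near the origin.
\end{lemma}

\begin{proof}
\emph{Lipschitz continuity.} We use the Ishii--Lions method. Let $\lambda\in(0,\frac12]$ be a H\"older exponent of $\phi$. For $(t_0,y_0)\in B_{1/8}$ and small $\nu>0$, set $v(t,y)=\phi(t_0+\nu^2t,y_0+\nu y)$. Then $|v(z)-v(w)|\le C(\nu|z-w|)^\lambda$, and
\[
\tr\big(\Sigma(\nabla v)\Sigma(\nabla v)^TD^2v\big)=0,\qquad\Sigma(P)=\begin{pmatrix}1&0\\P'&\nu I\end{pmatrix}.
\]
Let $\omega(r)=r-\frac12r^{1+\lambda}$. We claim that, for $\nu$ small independently of $(t_0,y_0)$,
\[
v(z)-v(w)-\omega(|z-w|)-\nu^2|z|^2\le0\qquad\text{for }|z|\le\frac1{4\nu},\ |z-w|\le1 .
\]
Taking $z=0$ then shows that $\phi$ is Lipschitz in $B_{1/8}$.

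Suppose that the maximum is positive and attained at $(z,w)$. Then $r=|z-w|>0$, and
\begin{equation}\label{IL1}
r/2+\nu^2|z|^2\le C(\nu r)^\lambda ,
\end{equation}
so the maximum point is interior for small $\nu$. Put $\mathbf n=(z-w)/r$ and
\[
P=\omega'(r)\mathbf n,\qquad Z=\omega''(r)\,\mathbf n\otimes\mathbf n+\frac{\omega'(r)}r(I-\mathbf n\otimes\mathbf n).
\]
Let $\Sigma=\Sigma(P)$ and $\widetilde\Sigma=\Sigma(P+2\nu^2z)$. By the theorem on sums \cite[Theorem 3.2]{CIL}, for each $\iota>0$ there are symmetric matrices $X,Y$ with
\[
\tr(\widetilde\Sigma\widetilde\Sigma^TX)\ge-C\nu^2,\qquad\tr(\Sigma\Sigma^TY)\le0,
\]
\[
\langle X\zeta,\zeta\rangle-\langle Y\zeta',\zeta'\rangle\le\langle(Z+\iota I)(\zeta-\zeta'),\zeta-\zeta'\rangle\qquad\text{for all }\zeta,\zeta'\in\R^n .
\]
Since $|P|\le1$, we have $s:=|\Sigma^{-1}\mathbf n|^{-1}\ge\nu/3$. Consider the unit vector $g=s\Sigma^{-1}\mathbf n$ and the reflection $O=I-2g\otimes g$. Apply the last inequality to corresponding columns of $\widetilde\Sigma$ and $\Sigma O$, sum, and let $\iota\to0$. This gives
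\[
-C\nu^2\le\tr(\Delta^TZ\Delta),\qquad\Delta=\widetilde\Sigma-\Sigma O=(\widetilde\Sigma-\Sigma)+2s\,\mathbf n\otimes g .
\]
By \eqref{IL1}, $|\widetilde\Sigma-\Sigma|^2\le4\nu^4|z|^2\le C\nu^2(\nu r)^\lambda$. Hence $|\Delta^T\mathbf n|\ge\nu/3$ for small $\nu$, and
\[
-C\nu^2\le\omega''(r)\frac{\nu^2}9+\frac{|\widetilde\Sigma-\Sigma|^2}r\le\nu^2r^{\lambda-1}(-c+C\nu^\lambda).
\]
As $r\le C\nu^\lambda$, this is impossible for small $\nu$.

\emph{Smoothness.} The matrix $\cA_0(P)$ is a positive multiple of the Hessian of $\exp(P_1+|P'|^2/2)$. Modify this function outside a large ball to get a smooth $\Phi$ with bounded and uniformly positive definite Hessian. Being Lipschitz, $\phi$ solves $\tr(D^2\Phi(\nabla\phi)D^2\phi)=0$ in $B_{1/8}$. Let $h$ minimize $\int\Phi(\nabla h)$ in $B_{1/10}$ with boundary values $\phi$. It is smooth inside and continuous up to the boundary. On each smaller ball, $h-\delta e^{Kt}$ is a strict supersolution and $h+\delta e^{Kt}$ a strict subsolution, for $K$ large and $\delta$ small. Using them as test functions and letting $\delta\to0$, we find that $|\phi-h|$ attains its maximum over each such ball on the boundary. Thus $\phi=h$.
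\end{proof}

We shall use Savin's Harnack inequality for flat solutions \cite[Section 2]{Sav} in the following form. Given $\Lambda\ge1$, there are $\delta_1,\vartheta_1,\varrho_1\in(0,1)$ with this property. Let $\psi$ be a viscosity solution of $\tr(A(\nabla\psi)D^2\psi)=0$ in $B_1$, where $\Lambda^{-1}I\le A(P)\le\Lambda I$ for $|P|\le\frac12$, no condition being imposed for larger gradients. If $\osc_{B_1}\psi\le\delta\le\delta_1$, then $\osc_{B_{\varrho_1}}\psi\le\vartheta_1\delta$.

\begin{proposition}\label{P-nv}
For every $L$ there is $p_1=p_1(n,H,L)$ with the following property. Let $p\ge p_1$, and let $u$ be a solution near $\{|t|\le1,\ |y|\le\e\}$, in adapted coordinates, with $|u-t|\le L\e^2$ on this set. Then $\partial_tu(0)\ge\frac12$.
\end{proposition}

\begin{proof}
Take such solutions $u_j$ with $\e_j\to0$, and define $\phi_j$ by \eqref{resc} with $\eta=\e_j$. Since $\partial_tu_j(0)=1+\e_j^2\partial_t\phi_j(0)$, it suffices to show that a subsequence of $\nabla\phi_j(0)$ is bounded.

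\emph{Convergence.} Let $K=\max\{1,4L,1/\eta_0\}$ and
\[
R_i=\frac{\tau^{2i}}{2K},\qquad\eta_{i,j}=K\e_j\Big(\frac{\sqrt\vartheta}\tau\Big)^i\qquad(i\ge0).
\]
Then $\eta_{i,j}^2R_i=\frac12K\vartheta^i\e_j^2$ and $\e_j\le\eta_0\eta_{i,j}$. The tube with parameters $(R_{i+1},\eta_{i+1,j})$ is contained in $\tau$ times the one with parameters $(R_i,\eta_{i,j})$. So we can iterate Lemma \ref{L-osc} around any point with $|t|\le\frac12$, $|y|\le\e_j/2$, as long as $\eta_{i,j}\le\eta_0$. For each fixed $i$ and all large $j$ we get
\[
\osc_{B_{R_i}(z)}\phi_j\le K\vartheta^i\qquad\text{for all }z\in B_{1/2}.
\]
Hence a subsequence of $\phi_j$ converges uniformly in $B_{1/2}$ to a H\"older continuous function $\phi$. By \eqref{Alim}, the coefficients $\cA_j$ converge locally uniformly to $\cA_0$. By stability of viscosity solutions and Lemma \ref{L-lim}, $\phi$ is smooth near $0$. Let $P_0=\nabla\phi(0)$.

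\emph{Improvement of flatness.} We claim that there are $\varrho\in(0,1)$, $C_1$, $\delta_0$ and $j_0$ with the following property. Let $j\ge j_0$, $\delta\le\delta_0$ and $r\le\frac12$. Let $\ell$ be affine, with $|\nabla\ell-P_0|\le\frac12$ and $|\phi_j-\ell|\le\delta r$ in $B_r$. Then there is an affine $\ell'$ with
\[
|\phi_j-\ell'|\le\tfrac12\delta\varrho r\ \text{ in }B_{\varrho r},\qquad|\nabla\ell'-\nabla\ell|\le C_1\delta .
\]
Indeed, consider any sequence of such data with $j\to\infty$ and $\delta\to0$. The matrices $\cA_j$ are uniformly elliptic on $\overline B_1(P_0)$. Savin's inequality can be iterated on $(\phi_j-\ell)(r\,\cdot)/r$, around any point of $B_{1/2}$, a number of times which tends to infinity as $\delta\to0$. So a subsequence of $(\phi_j-\ell)(r\,\cdot)/(\delta r)$ converges uniformly in $B_{1/2}$. The limit $\psi$ satisfies $|\psi|\le1$ and the constant coefficient equation $\tr(\cA_0(\bar P)D^2\psi)=0$, for some $\bar P\in\overline B_{1/2}(P_0)$. Hence $\|\psi\|_{C^2(B_{1/4})}\le C_1$, with $C_1$ depending only on $n$ and $P_0$. Choose $\varrho$, depending only on $C_1$, so that $\psi$ differs from its tangent plane at $0$ by at most $\varrho/4$ in $B_\varrho$. The claim follows by contradiction.

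Now fix $\delta\le\min\{\delta_0,1/(4C_1)\}$, and let $\ell$ be the tangent plane of $\phi$ at $0$. For a small fixed $r$ and all large $j$, we have $|\phi_j-\ell|\le\delta r$ in $B_r$. The claim can be iterated indefinitely, because the slopes move by at most $2C_1\delta\le\frac12$ in total. Since $\phi_j\in C^1$, they converge to $\nabla\phi_j(0)$. Thus $|\nabla\phi_j(0)-P_0|\le\frac12$.
\end{proof}

\begin{proposition}\label{P-tube}
For every $\alpha>0$ there are $L$ and $p_2$, depending only on $n,H,\alpha$, with the following property. If $p\ge p_2$ and $\alpha_*(H,p)<\alpha$, then there is an entire solution $u$ such that, in suitable adapted coordinates,
\[
\partial_tu(0)\le\tfrac14,\qquad|u-t|\le L\e^2\quad\text{on }\{|t|\le1,\ |y|\le\e\}.
\]
\end{proposition}

\begin{proof}
\emph{Normalization.} Let $u$ be a non-affine entire solution whose gradient grows at most like $|x|^{\alpha\e^2}$. Set
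\[
F(R)=\max\{|u(x)-u(z)|:\ \|z\|\le\e R,\ \|x-z\|\le R\}.
\]
The quotient $F(R)/R^{1+\alpha\e^2}$ is bounded for $R\ge1$. On the other hand $F(R)/R$ is unbounded, since otherwise $\nabla u$ would be bounded, and hence constant. Choose $R_0\ge1$ with $F(R_0)/R_0>8H(\nabla u(0))$. Then choose $R\ge R_0$ which maximizes the first quotient over $[R_0,\infty)$ up to the factor $1+\e^2$. Replacing $u$ by $u(R\,\cdot)/F(R)$, we get
\[
F(1)=1,\qquad H(\nabla u(0))\le\tfrac14,\qquad F(s)\le(1+\e^2)s^{1+\alpha\e^2}\quad\text{for }s\ge1 .
\]
From now on, constants depend only on $n,H,\alpha$, and $\e$ is small.

Let $\|z\|\le10$ and $d=\|x-z\|\le10$. Using \eqref{cone} with radius $s=\max\{10,\|z\|/\e\}$, we find $|u(x)-u(z)|\le(1+\e^2)d^\theta s^{(\alpha+n-1)\e^2}$. Since $d^\theta\le d+1-\theta$, it follows that
\begin{equation}\label{lip}
|u(x)-u(z)|\le\|x-z\|+C\e^2\log\big(2+\|z\|/\e\big).
\end{equation}

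By the maximum principle, and after changing the sign of $u$ if necessary, there are points $z_0$ and $x_0=z_0+e$ with $\|z_0\|\le\e$, $\|e\|=1$ and $u(x_0)-u(z_0)=1$. We use coordinates adapted to $e$. Then $\partial_tu(0)\le H(\nabla u(0))\le\frac14$. Adding a constant, we arrange that $v=u-t$ vanishes at $z_0$ and $x_0$. We call a point \emph{good} if $v=O(\e^2)$ there.

\emph{Propagation along the axis.} We claim:
\begin{itemize}
\item[$(*)$] Let $z$ and $x$ be good, with $\|z\|=O(\e)$, $y(x)=O(\e)$ and $\frac34\le t(x)\le2$. Then $w=z+\lambda e$ is good for $0\le\lambda\le\frac12$.
\end{itemize}
The bound $v(w)\le C\e^2$ follows from \eqref{lip}. By \eqref{lip} again, $u\le t(w)+4+C\e^2$ on the sphere $\|\cdot-\,w\|=4$. Let $\kappa=(\|x-w\|/4)^\theta$. By \eqref{norm}, $4\kappa=t(x)-t(w)+O(\e^2)$, and in particular $\kappa\le\frac34$. Now \eqref{cone} gives
\[
u(x)\le(1-\kappa)u(w)+\kappa\big(t(w)+4+C\e^2\big)=(1-\kappa)v(w)+t(x)+O(\e^2).
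\]
So $v(w)\ge-C\e^2$, which proves $(*)$. The same argument for $-u(-\,\cdot)$ gives the symmetric statement, with $-2\le t(x)\le-\frac34$ and $-\frac12\le\lambda\le0$.

\emph{A good point behind the origin.} By $(*)$, the point $m=z_0+e/2$ is good. Apply \eqref{cone} to $-u$, with centre $m$ and radius $2$, at the point $z_0$. We find $x_1=m-2e'$, with $\|e'\|=1$, such that
\[
u(m)-u(x_1)\ge4^\theta\big(u(m)-u(z_0)\big)\ge2-C\e^2 .
\]
Thus $u(x_0)-u(x_1)\ge\frac52-C\e^2$. Let $\delta=\|e-e'\|$. By uniform convexity,
\[
\|x_0-x_1\|=\|\tfrac12e+2e'\|\le\tfrac52-c\delta^2 .
\]
The point $z=\frac35x_0+\frac25x_1=z_0+\frac45(e-e')$ lies on the segment $[x_1,x_0]$, and $\|z\|\le\e+\delta$. Applying \eqref{lip} to the pairs $(x_0,z)$ and $(x_1,z)$, we obtain
\[
\tfrac52-C\e^2\le u(x_0)-u(x_1)\le\tfrac52-c\delta^2+C\e^2\log(3+\delta/\e).
\]
Hence $\delta=O(\e)$ and $u(x_0)-u(x_1)=\frac52+O(\e^2)$. By \eqref{norm}, $t(e')=1+O(\e^2)$, so also $t(x_0)-t(x_1)=\frac52+O(\e^2)$. Therefore $x_1$ is good, with $y(x_1)=O(\e)$ and $t(x_1)=-\frac32+O(\e)$.

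\emph{Conclusion.} Let $z=(0,y)$ with $|y|\le\e$. By \eqref{norm}, $\|x_i-z\|=|t(x_i)|+O(\e^2)$ for $i=0,1$. Then \eqref{lip} gives
\[
v(x_0)-C\e^2\le v(z)\le v(x_1)+C\e^2 ,
\]
so $z$ is good. By $(*)$ and its symmetric version, $|v|\le C\e^2$ for $|t|\le\frac12$, $|y|\le\e$. The function $2u(\cdot/2)$ has the required properties.
\end{proof}

\section{Proof of the main results}\label{S7}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $q_*$ be the supremum of the exponents $q$ for which $(H_q)$ holds. Letting $\alpha\to\min\{1,\alpha_*\}$ and $\gamma\to\frac n{n-1}$ in Proposition \ref{P-hom}, we get $q_*=\infty$ if $\alpha_*\ge1$, and the lower bound in \eqref{bounds} otherwise. In particular $q_*>2$.

By \eqref{low} and Proposition \ref{P-tr}, $(CZ_q)$ holds for $1<q<q_*$. Conversely, $(CZ_q)$ implies $(H_q)$, and for $q>2$ Lemma \ref{L-RH} then gives $q<q_*$.

Finally, let $n<q<q_*$ and $V\in\cS(\R^n)$. By $(H_q)$, scaling and Morrey's inequality,
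\[
\osc_{B_r}V\le C(r/R)^{1-n/q}\sup_{B_R}|V|\qquad\text{for }r\le R/2 .
\]
Letting $R\to\infty$ shows that $\alpha_*\ge1-n/q$. If $\alpha_*<1$, this gives the upper bound in \eqref{bounds}, and in particular $q_*<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Given $\alpha>0$, take $L$ and $p_2$ from Proposition \ref{P-tube}, and then $p_1$ from Proposition \ref{P-nv}. For $p\ge\max\{p_1,p_2\}$, the two propositions exclude $\alpha_*(H,p)<\alpha$. The choice $\alpha=1$ and Theorem \ref{T1} give the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Proposition \ref{P-plane}, $\kappa=1+(p-1)/\alpha_*$ solves \eqref{kappa} with $\mu=\mu_4$. This means that
\[
(\mu_4-1)\alpha_*^2-p\,\alpha_*-(p-1)=0 .
\]
Hence \eqref{alpha} holds, and $\alpha_*\ge1$ if and only if $\mu_4\le2p$. The value of $q_*$ follows from Theorem \ref{T1}. For the homogeneous field of Proposition \ref{P-plane}, $DV$ is nonzero and homogeneous of degree $\alpha_*-1$. If $\alpha_*<1$, it does not belong to $L^q_{loc}$ for any $q\ge2/(1-\alpha_*)$.
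\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Write $\xi=(\xi_1,\xi_2,\xi'')$. For $\delta\in(0,1)$, consider the smooth admissible norm
\[
H(\xi)=\sqrt{\xi_1^2+\delta^2\xi_2^2+|\xi''|^2}+\sqrt{\delta^2\xi_1^2+\xi_2^2+|\xi''|^2}.
\]
A planar solution for the restriction of $H$ to $\{\xi''=0\}$ is also a solution in $\R^n$, and the first two components of its stress field do not change. By Theorem \ref{T3}, it suffices to show that $\mu_4\to\infty$ as $\delta\to0$ for the restricted norm, since then $\alpha_*\to0$ and $q_*\to2$.

Let $I$ be the parameter interval of the arc of $\{H=1\}$ in the first quadrant. Let $\phi>0$ be the first Dirichlet eigenfunction of \eqref{hill} on $I$, with eigenvalue $\mu$. The curve is symmetric with respect to both axes, so odd reflections extend $\phi$ to a $T$-periodic eigenfunction with four zeros. Thus $\mu\le\mu_4$.

In the plane we have $|\xi_1|+|\xi_2|\le H(\xi)\le(1+\delta)(|\xi_1|+|\xi_2|)$, with equality on the right along the axes. So $w=(1+\delta)(\sigma_1+\sigma_2)-1$ vanishes on $\partial I$, and on $I$ it satisfies $0\le w\le\delta$ and $-w''=k(w+1)\ge k$. Therefore
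\[
\mu\,\delta\int_Ik\phi\ \ge\ \mu\int_Ik\phi w\ =\ -\int_I\phi\,w''\ \ge\ \int_Ik\phi ,
\]
and $\mu_4\ge1/\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
For the Euclidean norm we have $k=1$, $T=2\pi$ and $\mu_4=4$. So (i) follows from Theorem \ref{T3}.

If (ii) fails, there are norms $H_j\to|\cdot|$ in $C^2(\mathbb S^{n-1})$ with $\alpha_*(H_j,p)<1$. Let $V_j$ be corresponding nonconstant entire fields of sublinear growth, and let $m_j(R)=\sup_{B_R}|V_j|$. Each $m_j$ is unbounded, so we can choose $R_j\ge1$ with $m_j(R_j)>2|V_j(0)|$. Rescaling at a maximum point of $m_j(R)/R$ on $[R_j,\infty)$, we may assume that
\[
|V_j(0)|\le\tfrac12,\qquad m_j(1)=1,\qquad m_j(R)\le R\quad\text{for }R\ge1 .
\]
Estimate \eqref{reg} is uniform in $j$. In the limit we obtain a non-affine entire $p$-harmonic function with $|u(x)|\le C(1+|x|)^{1+1/(p-1)}$. By \cite{LO}, $p$-harmonic functions satisfy $[\nabla u]_{C^{0,s}(B_{1/2})}\le C\|u\|_{L^\infty(B_1)}$ for some $s>1/(p-1)$. Rescaling this estimate to large balls shows that $u$ is affine, a contradiction.
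\end{proof}

\end{document}
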